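\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\norm#1{\left\Vert#1\right\Vert}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\B{{\mathcal B}}
\def\ind{{\mathrm{ind}}}
\def\Tr{\operatorname{Tr}}
\def\so{{\mathfrak{so}}}
\def\su{{\mathfrak{su}}}

\begin{document}

\title[Where the questions of Eymard and Bekka fail]{On the homogeneous
spaces and the connected groups for which the questions of Eymard and
Bekka have negative answers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification.}
43A07, 43A85, 22D30, 22E40, 20E08.}

\begin{abstract}
Eymard asked whether amenability of $G/F$ forces that of $H/F$ for closed
subgroups $F\subseteq H\subseteq G$. Bekka asked whether induction from $H$
to $G$ reflects and preserves amenability of representations.
Counterexamples are due to Pestov and to Monod and Popa. We determine where
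counterexamples occur. If $G$ is totally disconnected or $H$ has finite
covolume, an amenable space $G/H$ underlies a counterexample to Eymard's
question, in some extension of $G$, exactly when it is not a finite volume
space with a spectral gap. No extension is needed if $G$ is non-amenable and
splits over a compact open subgroup; in particular, $H$ can be a lattice.
In a connected group, induction from co-amenable subgroups preserves
amenability only if the group is amenable. The other two questions are
decided there by property (T) of the semisimple part, except for the factors
$\su(n,1)$, $n\geq4$, which we leave open.
\\[3mm]
{\it R\'esum\'e.} Nous caract\'erisons, par l'absence de trou spectral, les
espaces homog\`enes $G/H$ qui donnent lieu \`a un contre-exemple \`a la
question d'Eymard dans une extension de $G$, lorsque $G$ est totalement
discontinu ou $H$ de covolume fini. Le sous-groupe $H$ peut \^etre un
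r\'eseau. Nous r\'esolvons aussi les questions d'Eymard et de Bekka dans les
groupes connexes, \`a l'exception, pour deux d'entre elles, des facteurs
$\su(n,1)$, $n\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group, $H$ a closed subgroup, $X=G/H$, and
$o=eH$. Following Eymard and Greenleaf \cite{Ey,Gr}, one calls $X$
{\it amenable} when $G$ fixes a mean on $L^\infty(X)$. Following Bekka
\cite{B1}, one calls a unitary representation in $\H$ {\it amenable} when
the group, acting by conjugation, fixes a state on $\B(\H)$. Throughout,
groups are second countable and representations are unitary, strongly
continuous and act in separable spaces.

Suppose that $X$ is amenable. Let $F$ be a closed subgroup of $H$ and $\pi$
a representation of $H$. The first question below is Eymard's (1972), and
the other two are Bekka's (1990).
\begin{itemize}
\item[{\bf Q 1.}] {\it Must $H/F$ be amenable whenever $G/F$ is?}
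\item[{\bf Q 2.}] {\it Must $\pi$ be amenable whenever $\ind_H^G(\pi)$ is?}
\item[{\bf Q 3.}] {\it Must $\ind_H^G(\pi)$ be amenable whenever $\pi$ is?}
\end{itemize}
Pestov \cite{P} answered all three in the negative, and Monod and Popa
\cite{MP} independently answered Q 1, and hence Q 2. In their examples for
Q 1 and Q 2, $G$ is discrete and $H$ has infinite index. Pestov's example
for Q 3 is ${\rm SL}(n,\Z)\subset{\rm SL}(n,\R)$, $n\geq3$, and it relies on
property (T). Our aim is to replace these examples by criteria.

We say that a question {\it holds} for $(G,H)$ if its answer is yes for
every $F$, respectively every $\pi$. It {\it holds stably} if it holds for
$(\tilde G,p^{-1}(H))$ whenever $p$ is a continuous homomorphism of a
locally compact group $\tilde G$ onto $G$. All these pairs have the same
homogeneous space $X$.

We say that $X$ {\it has a spectral gap} if it carries an invariant
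probability measure and the orthogonal complement $L^2_0(X)$ of the
constants does not almost have invariant vectors. The group $G$ {\it splits
over a compact open subgroup} if it acts on a tree without inversions and
without a fixed vertex, with open vertex stabilizers and compact edge
stabilizers.

\medskip\noindent{\bf Theorem A.} {\it Let $X=G/H$ be amenable.
\begin{enumerate}
\item[(a)] If $X$ has a spectral gap, then {\rm Q 1} and {\rm Q 2} hold
stably.
\item[(b)] If $X$ has no spectral gap, and $G$ is non-amenable and splits
over a compact open subgroup, then neither {\rm Q 1} nor {\rm Q 2} holds for
$(G,H)$.
\item[(c)] If $X$ has no spectral gap, and either $G$ is totally
disconnected or $X$ has an invariant probability measure, then neither
{\rm Q 1} nor {\rm Q 2} holds stably.
\end{enumerate}}

\smallskip
In particular, Eymard's question has a negative answer with $G$ simple and
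compactly generated and $H$ a {\it lattice} in $G$ (\ref{lattice}).
For Q 3 the relevant condition is local:
\begin{itemize}
\item[{\bf (M)}] {\it there is an $H$-invariant mean on $L^\infty(X)$ that
gives mass one to every neighbourhood of $o$.}
\end{itemize}

\medskip\noindent{\bf Theorem B.} {\it Let $X=G/H$ be amenable. If {\rm (M)}
is satisfied, then {\rm Q 3} holds stably. The converse is true when $G$ is
totally disconnected and $X$ has a spectral gap.}

\medskip
Thus, for totally disconnected $G$, induction both reflects and preserves
amenability in all extensions if and only if $X$ has a spectral gap and
satisfies (M).

Now let $G$ be almost connected, that is, let $G/G^\circ$ be compact. Then
$G$ has a compact normal subgroup $K$ such that $G/K$ is a Lie group with
finitely many components. By the {\it factors} of $G$ we mean the
non-compact simple ideals of a Levi subalgebra of the Lie algebra of $G/K$.

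\medskip\noindent{\bf Theorem C.} {\it Let $G$ be almost connected.
\begin{enumerate}
\item[(a)] {\rm Q 3} holds for all $H$ if and only if $G$ is amenable.
Otherwise it fails with $G/H$ compact and $\pi$ one-dimensional.
\item[(b)] If no factor of $G$ is isomorphic to $\so(n,1)$ or $\su(n,1)$,
then {\rm Q 1} and {\rm Q 2} hold for all $H$.
\item[(c)] If some factor is isomorphic to $\so(n,1)$ with $n\geq2$, to
$\su(2,1)$ or to $\su(3,1)$, then {\rm Q 1} and {\rm Q 2} fail for some $H$,
with $F$ normal in $H$.
\end{enumerate}}

\smallskip
Parts (b) and (c) fall short of a full classification. We could not decide
Q 1 and Q 2 when $G$ has factors $\su(n,1)$, $n\geq4$, and all its other
factors have property (T); see \ref{open}.

\subsection*{\bf Remark}
Theorem A(a) adapts to Bekka's notion a result of Margulis on weakly
cocompact subgroups (\cite{Ma}, III.1.11). Its Q 1 part is thus known
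(see also \cite{BC}), and the new content of Theorem A lies in the converses
(b) and (c). The wreath products used for (c) follow an idea of \cite{MP}.
Partial positive answers to Q 3 go back to \cite{B1}. The first half of
Theorem B uses the familiar device of weakly containing $\pi$ in the
restriction of $\ind_H^G(\pi)$; see \cite{Wi} for quasi-SIN groups.
Theorem C(c) is a short deduction from \cite{P} and known constructions of
lattices.

\section{Reminders and auxiliary facts}

\subsection{\label{bekka}}
A net of unit vectors $\xi_i$ in a representation $\rho$ is {\it almost
invariant} if $\norm{\rho(g)\xi_i-\xi_i}\to0$ uniformly on compact sets.
Every weak$^\ast$ cluster point of the associated vector states is then an
invariant state.

We use three facts from \cite{B1}. Finite-dimensional representations are
amenable. All representations of amenable groups are amenable. A
representation $\rho$ is amenable if and only if $\rho\otimes\bar\rho$
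almost has invariant vectors (Theorem 5.1 there). Note also that if
$\pi\otimes\sigma$ is amenable, then so is $\pi$: restrict the state to the
operators $T\otimes1$.

\subsection{\label{eymard}}
By \cite{Ey}, each of the following is equivalent to amenability of $X$:
\begin{enumerate}
\item[(i)] there is an invariant mean on the bounded continuous functions
$C_b(X)$;
\item[(ii)] the quasi-regular representation $\lambda$ in $L^2(X)$ almost
has invariant vectors;
\item[(iii)] every compact convex $G$-space with an $H$-fixed point has a
$G$-fixed point.
\end{enumerate}
By (iii), if $G/H$ and $H/F$ are amenable, then so is $G/F$.

We also need two observations from \cite{P}, 2.4 and 2.7. If $X$ is
amenable, a representation of $G$ is amenable as soon as its restriction to
$H$ is. And Q 1 is the case $\pi=\ind_F^H(1_F)$ of Q 2.

\subsection{\label{model}}
Let $\delta=\Delta_H/\Delta_G$ be the ratio of the modular functions on $H$.
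We realize $\ind_H^G(\pi)$ by left translations on measurable, locally
square integrable functions $\xi\colon G\to\H$ such that
\[\xi(gh)=\delta(h)^{1/2}\pi(h)^{-1}\xi(g)\qquad(h\in H).\]
If $X$ has an invariant probability measure $\mu$, then $\delta=1$ and
$\norm\xi^2=\int_X\norm{\xi(x)}^2d\mu(x)$. In that case we normalize the
left Haar measures so that
$\int_Gf=\int_X\int_Hf(gh)\,dh\,d\mu(gH)$.

\subsection{\label{escape}}
{\it Let $X$ be amenable without a spectral gap. Then $L^2(X)$ contains an
almost invariant net $(\xi_i)$ with $\norm{1_C\xi_i}\to0$ for every compact
$C\subseteq X$. The densities $|\xi_i|^2$ may be assumed to converge to an
invariant mean $m$ on $L^\infty(X)$, and $m$ vanishes on compact sets.}
\smallskip

The argument is standard. Suppose first that $X$ has no invariant
probability measure. Take any almost invariant net, and pass to a subnet
along which $|\xi_i|^2$ converges to a mean $m$. On $C_c(X)$, $m$ defines a
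finite invariant measure, which must be zero. So $m(C)=0$ for compact $C$.

Suppose now that $X$ has an invariant probability measure. Take an almost
invariant net in $L^2_0(X)$, and pass to a subnet that converges weakly and
along which $|\xi_i|^2$ converges to a mean. The weak limit is an invariant
vector of $L^2_0(X)$, hence zero. Let $f\in C_c(G)$ be a probability density.
Then $\lambda(f)$ is an integral operator on $X$ whose kernel is bounded on
$C\times X$. So $1_C\lambda(f)$ is compact, and
\[\norm{1_C\xi_i}\leq\norm{1_C\lambda(f)\xi_i}
+\norm{\lambda(f)\xi_i-\xi_i}\to0.\]

\subsection{\label{descent}}
Assume that $X$ has a spectral gap, and let $\sigma$ be a representation of
$H$ in $\K$. For $f\in C_c(G)$ and $T\in\B(\K)$, define a bounded operator on
the space of $\tau=\ind_H^G(\sigma)$ by
\[(\Theta(f,T)\xi)(g)=
\Big(\int_Hf(gh)\,\sigma(h)T\sigma(h)^{-1}\,dh\Big)\xi(g),\]
the integral being taken in the weak operator topology.

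\smallskip
{\it Let $(\zeta_i)$ be an almost invariant net for $\tau$, and let $\phi$ be
a cluster point of the associated vector states. Then there is an
$H$-invariant state $\psi$ on $\B(\K)$ such that}
\begin{equation}\label{theta}
\phi(\Theta(f,T))=\psi(T)\int_Gf .
\end{equation}

Indeed, $\tau(k)\Theta(f,T)\tau(k)^{-1}=\Theta(f(k^{-1}\cdot),T)$ for
$k\in G$. So for $T\geq0$ the functional $f\mapsto\phi(\Theta(f,T))$ is
positive and left invariant, hence a multiple of the Haar integral. This
defines a positive linear functional $\psi$ satisfying \eqref{theta}.

The functions $x\mapsto\norm{\zeta_i(x)}$ are non-negative and form an almost
invariant net in $L^2(X)$. By the spectral gap they converge to $1$. Thus
$\phi$ agrees with $\mu$ on multiplication operators. Since $\Theta(f,1)$ is
multiplication by $gH\mapsto\int_Hf(gh)\,dh$, we get $\psi(1)=1$.

Finally, for $h\in H$,
\[\Theta(f(\cdot\,h),T)=\Delta_H(h)^{-1}\Theta(f,\sigma(h)^{-1}T\sigma(h)),
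\qquad\int_Gf(\cdot\,h)=\Delta_G(h)^{-1}\int_Gf.\]
As $\Delta_H(h)=\Delta_G(h)$, \eqref{theta} shows that $\psi$ is
$H$-invariant.

\subsection{\label{Aa}}
Theorem A(a) follows. If $\rho=\ind_H^G(\pi)$ is amenable, then
\[\rho\otimes\bar\rho\cong\ind_H^G(\pi\otimes\bar\rho\vert_H)\]
almost has invariant vectors. By \ref{descent}, $\pi\otimes\bar\rho\vert_H$
is amenable, and therefore so is $\pi$.

A continuous surjection $\tilde G\to G$ is open, so every compact subset of
$G$ lifts to a compact subset of $\tilde G$. Hence $X$ has a spectral gap as
a $\tilde G$-space too, and the same argument applies to $\tilde G$.

\subsection{\label{tree}}
{\it Let a non-amenable locally compact group $L$ act on a tree without
inversions and without a fixed vertex, with open vertex stabilizers and
compact edge stabilizers. Then $L$ contains a hyperbolic element, and there
is no $L$-invariant mean on the set of vertices.}
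\smallskip

Suppose $L$ fixed an end. The kernel of the Busemann homomorphism $L\to\Z$
would be an increasing union of compact open subgroups, namely the
stabilizers of the edges of a ray towards that end. So $L$ would be amenable.
Passing to a subgroup of index two, we see that $L$ cannot preserve a pair of
ends either. By the classification of actions on trees \cite{PV}, $L$
contains a free group of rank two acting freely. Both claims follow.

\subsection{\label{lie}}
We shall use three results on Lie groups.
\begin{enumerate}
\item[(i)] A homogeneous space of a Lie group that has an invariant
probability measure has a spectral gap \cite{BC}.
\item[(ii)] A connected semisimple Lie group has property (T) if its Lie
algebra has no simple ideal isomorphic to $\so(n,1)$ or $\su(n,1)$
(\cite{BHV}, \S3.5).
\item[(iii)] Let $S$ be a connected non-compact simple Lie group with finite
centre. If a representation $\rho$ of $S$ does not almost have invariant
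vectors, then some tensor power $\rho^{\otimes k}$ is weakly contained in the
regular representation \cite{Co,Mo}.
\end{enumerate}
The representation $\rho$ in (iii) is not amenable (compare \cite{B2}).
Otherwise $\rho^{\otimes k}\otimes\bar\rho^{\otimes k}$ would almost have
invariant vectors while being weakly contained in the regular
representation, and $S$ would be amenable.

\section{First family of examples}

In this section $X=G/H$ is amenable and has no spectral gap, and $(\xi_i)$
and $m$ are as in \ref{escape}. By \ref{eymard} it is enough to refute Q 1.

\subsection{}
Let $G$ be non-amenable and split over a compact open subgroup, and let
$\mathcal T$ be the corresponding tree. The group $H$ is non-amenable, by
\ref{eymard}(iii). It fixes no vertex of $\mathcal T$, since otherwise $m$
could be pushed to a $G$-invariant mean on the vertices, contrary to
\ref{tree}. By \ref{tree} again, $H$ contains a hyperbolic element $h_0$.

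Choose an edge $a$ on the axis of $h_0$. Let $\mathcal T'$ be the tree
obtained by contracting all edges outside the orbit $Ha$. The group $H$ acts
on $\mathcal T'$ without inversions, with open vertex stabilizers and compact
edge stabilizers. There is one orbit of edges, so there are at most two
orbits of vertices. The element $h_0$ is still hyperbolic. Hence \ref{tree}
gives:

\smallskip
{\it For every vertex $w$ of $\mathcal T'$, the space $H/H_w$ is not
amenable.}

\subsection{}
Fix a vertex $v$ of $\mathcal T$. For $g\in G$, let $c(g)$ be the image of
$g^{-1}v$ in $\mathcal T'$. The map $c$ is locally constant, and
$c(gh)=h^{-1}c(g)$ for $h\in H$.

Let $k\in G$. We have $c(kg)=c(g)$ unless the segment
$[g^{-1}v,g^{-1}k^{-1}v]$ contains an edge of $Ha$. In other words,
$c(kg)=c(g)$ unless $gH$ lies in
\[C_k=\{g'H\colon g'a\text{ is an edge of }[v,k^{-1}v]\}.\]
This set is the image in $X$ of finitely many cosets of the compact group
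$G_a$. Therefore $m(C_k)=0$.

\subsection{}
The sets $Y_w=\{gH\colon c(g)\in Hw\}$ partition $X$ into at most two open
pieces. Choose $w$ so that $Y=Y_w$ has positive mean, and put $F=H_w$.

Every $x\in Y$ can be written as $gH$ with $c(g)=w$. Such a $g$ is unique up
to right multiplication by $F$. So $s(x)=gF$ defines a continuous map
$s\colon Y\to G/F$. If $x\notin C_k$, then $x\in Y$ if and only if $kx\in Y$,
and in that case $s(kx)=ks(x)$.

For $u\in C_b(G/F)$, let $u^\sharp$ be equal to $u\circ s$ on $Y$ and to $0$
elsewhere. By the above, $(u(k\,\cdot))^\sharp$ and $u^\sharp(k\,\cdot)$
agree outside $C_k$. Consequently
\[u\mapsto m(u^\sharp)/m(Y)\]
is a $G$-invariant mean on $C_b(G/F)$. Thus $G/F$ is amenable and $H/F$ is
not, which proves Theorem A(b).

\subsection{\label{lattice}}
Let $G$ be the simple group of type-preserving automorphisms of a regular
tree of degree at least $3$. Bekka and Lubotzky \cite{BL} constructed
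lattices $H\subset G$ such that $G/H$ has no spectral gap. We obtain:

\smallskip
{\it There are a lattice $H$ in $G$ and a subgroup $F\subset H$ such that
$G/F$ is amenable and $H/F$ is not.}
\smallskip

For discrete $G$, a spectral gap just means that $X$ is finite. So in a
non-abelian free group, or in any non-amenable group that splits over a
finite subgroup, {\it every} subgroup $H$ of infinite index with $G/H$
amenable is the middle term of a counterexample. Pestov's group
$\Z\ltimes F_\infty$, which is free of rank two, is one instance.

\subsection{\label{orbit}}
We turn to Theorem A(c). Let $O$ be the preimage in $G$ of a compact open
subgroup of $G/G^\circ$, and now let $Y$ denote the open orbit $Oo$.

\smallskip
{\it If $G$ is totally disconnected, or if $X$ has an invariant probability
measure, then $m(Y)=0$.}
\smallskip

In the first case $Y$ is compact. In the second, $Y$ has a finite
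$O$-invariant measure. The vectors $\eta_i=1_Y\xi_i$ are bounded and
asymptotically $O$-invariant, uniformly on compact sets. Let $K$ be a compact
normal subgroup of $O$ such that $O/K$ is a Lie group. Averaging over $K$
changes $\eta_i$ by a vector tending to zero, and it produces a function on
$K\backslash Y$. The latter is a homogeneous space of $O/K$ of finite volume.
By \ref{lie}(i), there are scalars $c_i$ with $\norm{\eta_i-c_i1_Y}\to0$.
Since $\eta_i$ tends to zero on compact sets, $c_i\to0$. Hence
$m(Y)=\lim\norm{\eta_i}^2=0$.

\subsection{}
Let $Q$ be a free group of rank two and $\Lambda=\bigoplus_{G/O}Q$, with the
discrete topology. The group $G$ acts continuously on $\Lambda$ by permuting
the summands. Let $\Lambda_0$ be the sum of the summands indexed by the
complement of $HO/O$, and put
\[\tilde G=\Lambda\rtimes G,\qquad\tilde H=\Lambda\rtimes H,\qquad
F=\Lambda_0\rtimes H.\]
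The space $\tilde H/F\cong\Lambda/\Lambda_0$ is discrete, and the copy of $Q$
indexed by $O$ acts freely on it. So it is not amenable.

The map $j\colon X\to\tilde G/F$, $j(gH)=gF$, is continuous and
$G$-equivariant. Let $q$ belong to the summand indexed by $kO$. Then
$g^{-1}qg$ belongs to the summand indexed by $g^{-1}kO$. So $q$ fixes $j(gH)$
unless $g^{-1}k\in HO$, that is, unless $gH\in kY$. By \ref{orbit},
$m(kY)=0$. The mean $u\mapsto m(u\circ j)$ on $C_b(\tilde G/F)$ is therefore
invariant under all such $q$, as well as under $G$. Thus $\tilde G/F$ is
amenable, and Theorem A(c) is proved.

\section{Second family of examples}

\subsection{}
{\it If $X$ is amenable and satisfies {\rm (M)}, then {\rm Q 3} holds
stably.}
\smallskip

Both hypotheses pass to extensions, so it suffices to treat $(G,H)$. Let $V$
be a neighbourhood of $o$. The mean in (M) is a weak$^\ast$ limit of
probability densities supported in $V$. By Day's convexity argument, such a
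density can be chosen almost invariant in $L^1$-norm under any given finite
subset of $H$. Taking square roots, we get a net of unit vectors
$\eta_i\in L^2(X)$ whose supports shrink to $o$, and such that
$\norm{\lambda(h)\eta_i-\eta_i}\to0$ for each $h\in H$.

Choose a Borel section $s\colon X\to G$ that is continuous at $o$, with
$s(o)=e$. To obtain one, take a decreasing base of compact neighbourhoods
$U_n$ of $e$, and over $U_no\setminus U_{n+1}o$ use a Borel section with
values in $U_n$. The representation $\rho=\ind_H^G(\pi)$ acts on
$L^2(X)\otimes\H$ by
\[(\rho(g)(\eta\otimes v))(x)=
(\lambda(g)\eta)(x)\;\pi\big(s(x)^{-1}g\,s(g^{-1}x)\big)v.\]
For $h\in H$ we have $s(x)^{-1}h\,s(h^{-1}x)\to h$ as $x\to o$. Hence the
isometries $J_iv=\eta_i\otimes v$ satisfy
\[\norm{\rho(h)J_iv-J_i\pi(h)v}\to0\qquad(h\in H,\ v\in\H).\]

Let $\Psi(A)$ be the weak operator limit of $J_i^\ast AJ_i$ along a cofinal
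ultrafilter. Then $\Psi$ is unital and positive, and
$\Psi(\rho(h)^{-1}A\rho(h))=\pi(h)^{-1}\Psi(A)\pi(h)$ for $h\in H$. If $\pi$
is amenable, composing an invariant state with $\Psi$ shows that
$\rho\vert_H$ is amenable. By \ref{eymard}, so is $\rho$.

\subsection{}
Now let $G$ be totally disconnected, and let $X$ have a spectral gap. Let $A$
be the countable discrete group of all locally constant, compactly supported
functions $X\to\Z/2\Z$. The group $G$ acts on $A$ with open stabilizers. Put
\[\tilde G=A\rtimes G,\qquad\tilde H=A\rtimes H,\qquad
\chi(a,h)=(-1)^{a(o)}.\]
Since $H$ fixes $o$, $\chi$ is a character of $\tilde H$, and so it is
amenable. The representation $\rho=\ind_{\tilde H}^{\tilde G}(\chi)$ acts on
$L^2(X)$: the group $G$ acts by $\lambda$, and $a\in A$ acts by
multiplication by $(-1)^a$.

\subsection{}
{\it If $\rho$ is amenable, then $X$ satisfies {\rm (M)}.}
\smallskip

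Let $(\zeta_i)$ be an almost invariant net for $\rho\otimes\bar\rho$ in
$L^2(X\times X)$, and let $\phi$ be a cluster point of the vector states. As
a representation of $G$, the space $L^2(X\times X)$ is
$\ind_H^G(\lambda\vert_H)$, a function $\zeta$ corresponding to
$\xi(g)(y)=\zeta(gH,gy)$. Let $\psi$ be the $H$-invariant state on
$\B(L^2(X))$ provided by \ref{descent}.

Let $U$ be a compact open subgroup of $G$, and put $V=Uo$ and
$W=X\setminus V$. The element $1_V\in A$ acts as $-1$ on functions supported
in $V\times W$, and it commutes with multiplication operators. Almost
invariance therefore gives $\phi(1_{V\times W})=0$.

Take a probability density $f\in C_c(G)$ supported in $U$. Then
$\Theta(f,1_W)$ is multiplication by the bounded function
\[(gH,y)\mapsto\int_Hf(gh)\,1_W((gh)^{-1}y)\,dh,\]
which vanishes outside $V\times W$. By \eqref{theta}, $\psi(1_W)=0$. The sets
$V$ form a base of neighbourhoods of $o$, so the restriction of $\psi$ to
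$L^\infty(X)$ is a mean as required in (M).

\subsection{}
Thus, whenever (M) fails, $(\tilde G,\tilde H,\chi)$ is a counterexample to
Q 3. This completes the proof of Theorem B.

\section{Almost connected groups}

\subsection{\label{relT}}
The following statement holds for any locally compact group $G$.

\smallskip
{\it Let $N$ be a closed normal subgroup such that $G/N$ is amenable. Assume
that every representation of $G$ that almost has invariant vectors has a
non-zero $N$-fixed vector. Then {\rm Q 2} holds for every closed subgroup
$H$.}
\smallskip

Let $\rho=\ind_H^G(\pi)$ be amenable. Then $\rho\otimes\bar\rho$ has a
non-zero $N$-fixed vector. This is a Hilbert--Schmidt operator commuting with
$\rho(N)$, so $\rho$ has a non-zero finite-dimensional $N$-invariant
subspace. Let $\xi_1,\dots,\xi_d$ be an orthonormal basis of that subspace,
viewed as functions on $G$ as in \ref{model}. Put
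\[t(g)=\sum_{j=1}^d\langle\,\cdot\,,\xi_j(g)\rangle\,\xi_j(g).\]
This is a locally integrable function with values in the positive trace class
operators on $\H$. Up to null sets it does not depend on the basis, so it is
invariant under left translation by $N$. As $N$ is normal, the same is true
of every left translate of $t$.

Choose $f\geq0$ in $C_c(G)$ so that the continuous function
$r(x)=\int_Gf(k)\,t(k^{-1}x)\,dk$ does not vanish at $e$. For all $x\in G$,
$n\in N$ and $h\in H$ we have
\[r(nx)=r(xn)=r(x),\qquad r(xh)=\delta(h)\,\pi(h)^{-1}r(x)\pi(h).\]

Let $L$ be the closure of $NH$. The function $x\mapsto\Tr r(x)/\Tr r(e)$
takes the value $\delta(h)$ at $nh$. So it is multiplicative on $NH$, and by
continuity on $L$. In particular it has no zeros on $L$. For $T\in\B(\H)$ we
may therefore define a bounded continuous function on $L/N$ by
\[a_T(x)=\frac{\Tr(T\,r(x))}{\Tr r(x)}.\]
The map $T\mapsto a_T$ is linear, positive and unital, and
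$a_T(xh)=a_{\pi(h)T\pi(h)^{-1}}(x)$ for $h\in H$. The group $L/N$ is closed
in $G/N$, hence amenable. Applying a right invariant mean to $a_T$ gives an
$H$-invariant state on $\B(\H)$.

\subsection{}
From now on $G$ is almost connected, and $K$ is as in the Introduction. Let
$\mathfrak g$ be the Lie algebra of $G/K$, let $\mathfrak s$ be the sum of the
factors inside a fixed Levi subalgebra, and let $\mathfrak n$ be the ideal
generated by $\mathfrak s$. Levi subalgebras are conjugate under inner
automorphisms, so $\mathfrak n$ is invariant under all automorphisms of
$\mathfrak g$.

Let $N\subseteq G$ be the preimage of the closure of the analytic subgroup
with Lie algebra $\mathfrak n$. Then $N$ is closed and normal. The Lie group
$G/N$ has finitely many components and a compact Levi subalgebra, so it is
amenable. In particular, a group with no factors is amenable.

\subsection{}
{\it Under the hypothesis of Theorem {\rm C(b)}, $N$ satisfies the assumption
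of {\rm\ref{relT}}.}
\smallskip

Let $\tau$ be a representation of $G$ that almost has invariant vectors.
Averaging over $K$ shows that the subrepresentation on the $K$-fixed vectors
does too. So we may assume $K=\{e\}$. By \ref{lie}(ii), the simply connected
group with Lie algebra $\mathfrak s$ has property (T). Hence there is a
vector $v\neq0$ fixed by $\exp\mathfrak s$.

Choose $D$ in a maximal split abelian subalgebra of $\mathfrak s$, with a
non-zero component in every simple ideal. Then $\operatorname{ad}D$ is
diagonalizable over $\R$ on $\mathfrak g$. By Mautner's lemma, the Lie
algebra of the stabilizer of $v$ contains all the eigenspaces of
$\operatorname{ad}D$ with non-zero eigenvalue. The subalgebra they generate
is normalized by the kernel of $\operatorname{ad}D$, so it is an ideal of
$\mathfrak g$. It meets every simple ideal of $\mathfrak s$ non-trivially, so
it contains $\mathfrak s$ and therefore $\mathfrak n$. Thus $N$ fixes $v$.

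Together with \ref{relT}, this proves Theorem C(b).

\subsection{\label{quot}}
Let $G_1$ be the preimage in $G$ of the identity component of $G/K$. It is
open and has finite index. For each factor of $G$ there is a continuous
homomorphism $p$ of $G_1$ onto the corresponding connected adjoint group $S$.

\subsection{}
We prove Theorem C(a). If $G$ is amenable, then Q 3 holds by \ref{bekka}.
Otherwise $G$ has a factor; let $p\colon G_1\to S$ be as in \ref{quot}.

The group $S$ contains a cocompact lattice \cite{Bo}. That lattice is
infinite, finitely generated and linear, so it has a non-trivial finite
quotient. The preimage $\Gamma$ of a non-trivial cyclic subgroup of this
quotient is a cocompact lattice with a non-trivial character $\chi$ of finite
order.

The representation $\ind_\Gamma^S(\chi)$ is contained in
$L^2_0(S/\ker\chi)$. By \ref{lie}(i) it does not almost have invariant
vectors, and by \ref{lie}(iii) it is not amenable.

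Put $H=p^{-1}(\Gamma)$ and $\pi=\chi\circ p$. The space $G/H$ is compact and
has an invariant probability measure, and $\pi$ is amenable. The
representation $\ind_H^{G_1}(\pi)=\ind_\Gamma^S(\chi)\circ p$ is not
amenable. The finite space $G/G_1$ has a spectral gap, so by Theorem A(a) and
induction in stages $\ind_H^G(\pi)$ is not amenable either.

\subsection{\label{large}}
We prove Theorem C(c). For each Lie algebra listed there, the adjoint group
$S$ contains a lattice $\Gamma$ that maps onto a free group of rank two. This
is due to Lubotzky \cite{Lu} for $\so(n,1)$, to Livn\'e \cite{Li} for
$\su(2,1)$, and to Deraux \cite{De} for $\su(3,1)$; see also \cite{DL}.

Section 3 of \cite{P} provides subgroups $F_0\lhd H_0$ of the two-generator
group $G_0=\Z\ltimes F_\infty$ such that $G_0/F_0$ is amenable and $H_0/F_0$
is a non-abelian free group. Let $F\lhd H$ be their preimages under a
composite surjection
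\[p^{-1}(\Gamma)\to\Gamma\to G_0.\]
The three spaces $G/G_1$, $G_1/p^{-1}(\Gamma)$ and $p^{-1}(\Gamma)/F$ are
amenable. By \ref{eymard}, so is $G/F$. But $H/F\cong H_0/F_0$ is not
amenable.

\subsection{\label{open}}
The remaining case of Q 1 and Q 2 is that of the factors $\su(n,1)$,
$n\geq4$. By Theorem A(a) and \ref{lie}(i), the subgroup $H$ in a
counterexample inside ${\rm PU}(n,1)$ must have infinite covolume. By
\ref{large}, a single lattice in ${\rm PU}(n,1)$ with a non-abelian free
quotient would yield a counterexample. We know of no such lattice for
$n\geq4$, and a positive answer to Q 1 in these groups would show that there
is none.

\end{document}
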